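\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\rH}{\mathrm{H}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}

\title[Cohomology projective sevenfolds]{K\"ahler sevenfolds with the
cohomology ring of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$ whose integral
cohomology ring is that of projective space:
$$\rH^*(X,\bZ)\simeq \bZ[x]/(x^{n+1}),\qquad \deg x=2.$$
Then $X$ has the Hodge numbers of $\bP^n$, and in particular is projective.
After a change of sign, $x$ is the class of an ample line bundle $L$, which
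generates the Picard group and has degree $L^n=1$.

Must $X$ be isomorphic to $\bP^n$? Fujita conjectured this for Fano manifolds
\cite{Fuj}. Libgober and Wood studied manifolds homotopy equivalent to $\bP^n$
\cite{LW}, and the question in the form above is Debarre's \cite{Deb}.
The following is known.
\begin{enumerate}
\item The answer is yes if $X$ is homeomorphic to $\bP^n$ \cite{HK,Yau}. For odd
$n$ it is enough that the Pontryagin classes are those of $\bP^n$ \cite{Li}.
\item The answer is yes if $X$ is Fano and $n\le 5$ \cite{Fuj}, or if $X$ is
homotopy equivalent to $\bP^n$ and $n\le 6$ \cite{LW}. Without these
assumptions, the only possible exceptions with $n\le6$ are ball quotients of
dimension four or six \cite[Theorem 2]{Deb}.
\item If $n=7$, the answer is yes unless $c_1(X)=\pm2x$ or $\pm4x$
\cite[Theorem 10]{Deb}. These cases are still recorded as unresolved in
\cite{LXX}.
\end{enumerate}
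We settle the case of dimension seven.

\begin{theo}\label{theo:main}
A compact K\"ahler manifold with the integral cohomology ring of $\bP^7$ is
isomorphic to $\bP^7$. In particular, $\bP^7$ is the only compact K\"ahler
manifold in its homotopy type.
\end{theo}

The main difficulty is a hypothetical sevenfold of general type with $K_X=4L$.
In lower dimensions, Riemann--Roch reduces the Chern classes to a finite list.
Here it leads to an equation in three variables which has infinitely many
integer solutions (Remark~\ref{rema:infinite}). We use the geometry of the
adjoint system $|K_X+L|$ to confine the solution coming from $X$ to a bounded
region, and show that this region contains no solution. The argument is specific
to $n=7$, and we make no claim about higher dimensions.

Section~\ref{sect:RR} collects the numerical constraints on $X$. In
Section~\ref{sect:cong} we deduce that a counterexample has $c_1(X)=\pm4x$. This
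sharpens Debarre's reduction, and does not rely on the machine computations in
its case analysis. Section~\ref{sect:bound} bounds the number of sections of
$5L$. Theorem~\ref{theo:main} is reduced to a Diophantine statement in
Section~\ref{sect:proof}, and that statement is established in
Section~\ref{sect:DA}.

\section{Chern numbers and the Hilbert polynomial}\label{sect:RR}

From now on $n=7$. We define integers $c_i$ and $s_i$ by
$$c_i(X)=c_ix^i,\qquad i!\,\mathrm{ch}_i(T_X)=s_ix^i.$$
Thus $s_1=c_1$, and Newton's formulas give
\begin{align*}
s_2&=c_1^2-2c_2,\\
s_3&=c_1^3-3c_1c_2+3c_3,\\
s_4&=c_1^4-4c_1^2c_2+2c_2^2+4c_1c_3-4c_4,\\
s_5&=c_1^5-5c_1^3c_2+5c_1c_2^2+5c_1^2c_3-5c_2c_3-5c_1c_4+5c_5,\\
s_6&=c_1^6-6c_1^4c_2+9c_1^2c_2^2-2c_2^3+6c_1^3c_3-12c_1c_2c_3\\
&\qquad+3c_3^2-6c_1^2c_4+6c_2c_4+6c_1c_5-6c_6.
\end{align*}

The Hodge numbers of a compact K\"ahler $n$-fold determine its Todd genus and
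the Chern numbers
$$c_1c_{n-1},\qquad (c_1^2+3c_2)c_{n-2}-(c_1^3-3c_1c_2+3c_3)c_{n-3};$$
see \cite{LW,Sal} and \cite[\S5]{LP}. Comparing $X$ with $\bP^7$ gives the
following equations, which appear in \cite[\S8]{Deb}:
\begin{gather}
c_1c_6=224=2^5\cdot7,\label{eq:0}\\
(c_1^3-3c_1c_2+3c_3)c_4-(c_1^2+3c_2)c_5+7728=0,\label{eq:1}
\end{gather}
\begin{multline}\label{eq:2}
-2c_1^5c_2+10c_1^3c_2^2+2c_1^4c_3-10c_1c_2^3-11c_1^2c_2c_3\\
-2c_1^3c_4+c_1c_3^2+9c_1c_2c_4+2c_1^2c_5+120512=0.
\end{multline}
The last is $\chi(\cO_X)=1$, with \eqref{eq:0} substituted.

We combine these with two integrality statements. The first extends
\cite[Lemma 3]{Deb}.

\begin{lemm}\label{lemm:hilb}
The integer $c_1$ is even, and there are $u,v,w\in\bZ$ such that
$\chi(kL)=P(k+c_1/2)$, where
$$P(y)=\binom{y+3}{7}+u\binom{y+2}{5}+v\binom{y+1}{3}+wy.$$
Moreover,
\begin{align*}
s_2&=8-24u,\\
s_4&=8+240(u+12v-6u^2),\\
s_6&=8-504(u+60v+360w-30u^2-360uv+120u^3).
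\end{align*}
\end{lemm}

\begin{proof}
By Riemann--Roch, $\chi(kL)=P(k+c_1/2)$, where $P(y)$ is the coefficient of
$x^7$ in $e^{yx}\hat A(X)$ and
$$\log\hat A(X)=-\frac{s_2}{24}x^2+\frac{s_4}{2880}x^4-\frac{s_6}{181440}x^6.$$
The polynomial $\chi(kL)-\binom{k+7}{7}$ is integer valued and has degree at
most six. Its coefficient of $k^6$ is $(c_1/2-4)/6!$, so $c_1$ is even.

Since $P$ is odd with leading term $y^7/7!$, it has the stated form with
rational $u,v,w$. These are integers because
\begin{equation}\label{eq:values}
P(1)=w,\qquad P(2)=v+2w,\qquad P(3)=u+4v+3w.
\end{equation}

Put $z=(2\sinh(x/2))^2=x^2+x^4/12+x^6/360+\cdots$. For $0\le i\le3$, the residue
of $e^{yx}z^{i-4}\,dx$ at $x=0$ is $\binom{y+3-i}{7-2i}$. Hence
$$\hat A(X)=\Bigl(\frac{x/2}{\sinh(x/2)}\Bigr)^{8}(1+uz+vz^2+wz^3)
\quad\text{modulo }x^8.$$
The formulas for $s_2,s_4,s_6$ follow on taking logarithms.
\end{proof}

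The second consists of Schwarzenberger conditions for $T_X$.

\begin{lemm}\label{lemm:K}
We have $s_5\equiv s_1\pmod 2$ and
\begin{align}
s_4-6s_3+11s_2-6s_1&\equiv0\pmod 8,\label{eq:S4}\\
s_6-15s_5+85s_4-225s_3+274s_2-120s_1&\equiv0\pmod{16}.\label{eq:S6}
\end{align}
The same congruences hold with each $s_i$ replaced by $(-1)^is_i$.
\end{lemm}

\begin{proof}
The Atiyah--Hirzebruch spectral sequence \cite{AH} degenerates, so topological
$K$-theory $K(X)$ has a filtration with graded pieces $\rH^{2i}(X,\bZ)$. The
class $(L-1)^i$ maps to the generator $x^i$. Thus $L$ generates the ring $K(X)$,
and $T_X=\sum_j a_jL^{\otimes j}$ in $K(X)$ with $a_j\in\bZ$. It follows that
$s_i=\sum_ja_jj^i$. Now $j^5\equiv j\pmod2$, and $j(j-1)\cdots(j-k+1)$ is
divisible by $k!$. We apply this with $k=4$ and $k=6$, both to $j$ and to $-j$.
\end{proof}

\section{Congruences for the Chern classes}\label{sect:cong}

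\begin{lemm}\label{lemm:mod4}
The integer $c_5$ is even, and
$$c_2\equiv c_3\equiv c_6\equiv c_1,\qquad c_4\equiv c_1+2\pmod 4.$$
\end{lemm}

\begin{proof}
Note that $a^2/2\equiv a\pmod4$ for every even integer $a$. By
Lemma~\ref{lemm:hilb}, $c_1$ is even, $s_2\equiv s_6\equiv0\pmod8$, and
$s_4\equiv8\pmod{16}$.

The congruence for $s_2$ gives $c_2\equiv c_1^2/2\equiv c_1\pmod4$. From
\eqref{eq:S4} we get $s_3\equiv-c_1\pmod 4$, while Newton's formula gives
$s_3\equiv-c_3$. Next, $s_4\equiv2c_2^2-4c_4\pmod{16}$, so
$c_4\equiv c_2+2\pmod4$. Modulo two, $c_5\equiv s_5\equiv s_1\equiv0$. Finally,
$s_6\equiv3c_3^2-6c_6\pmod8$, so $c_6\equiv c_3\pmod4$.
\end{proof}

\begin{prop}\label{prop:c1}
We have $c_1\in\{-4,4,8\}$.
\end{prop}

\begin{proof}
By \eqref{eq:0} and Lemma~\ref{lemm:mod4}, both $c_1$ and $c_6$ are divisible by
four. Thus $c_1\in\{\pm4,\pm8,\pm28,\pm56\}$.

If $7\mid y$ then $P(y)\equiv\binom{y+3}{7}\equiv y/7\pmod7$. Since
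$P(c_1/2)=\chi(\cO_X)=1$, this rules out $\pm28$ and $\pm56$.

Suppose that $c_1=-8$. Then $c_2=28+12u\equiv1\pmod3$, and $s_4\equiv8\pmod3$
gives $c_4\equiv c_3\pmod3$. Equations \eqref{eq:1} and \eqref{eq:2} become
\begin{gather*}
(24c_2+3c_3-512)c_4-(3c_2+64)c_5+7728=0,\\
R+(1024-88c_2)c_3-c_3^2+(128-9c_2)c_4+16c_5=0,
\end{gather*}
where
$$R=10c_2^3-640c_2^2+8192c_2+15064\equiv(c_2-1)(c_2^2+2)\equiv0\pmod9.$$
Modulo three, the first equation gives $c_5\equiv c_4$, and the second then
gives $c_3^2\equiv0$. So $c_3$, $c_4$ and $c_5$ are divisible by three. Modulo
nine, the two equations now read
$$c_4-c_5+6\equiv0,\qquad c_5-c_4\equiv0,$$
which is impossible.
\end{proof}

We treat the cases $c_1=\pm4$ together. Write $c_1=-4\sigma$ with $\sigma=\pm1$,
and define
$$d=\frac{c_2}{8},\qquad e=\frac{\sigma c_3}{8},\qquad
\kappa=\frac{c_4+4\sigma c_3}{2}.$$
The formulas for $s_2$ and $s_4$ in Lemma~\ref{lemm:hilb} say that
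\begin{equation}\label{eq:kappa}
2d=3u+1,\qquad \kappa=96d^2-164d+61-360v.
\end{equation}

\begin{prop}\label{prop:four}
If $c_1=-4\sigma$, then $d$, $e$ and $\kappa$ are integers,
$d\equiv4+3\sigma\pmod8$, and
\begin{multline}\label{eq:e}
4(3d+14)e^2+32(3d^2+8d-4)e-483\sigma\\
-(3d+2)(320d^3-640d^2+256d+1883\sigma)=3\kappa(e-9d^2+2d).
\end{multline}
\end{prop}

\begin{proof}
Within this proof we replace $c_i$ and $s_i$ by $\sigma^ic_i$ and $\sigma^is_i$.
Then $c_1=-4$, and the constants in \eqref{eq:1} and \eqref{eq:2} are multiplied
by $\sigma$. These equations become
\begin{equation}\label{eq:1a}
(3c_2+16)c_5=(12c_2+3c_3-64)c_4+7728\sigma,
\end{equation}
\begin{multline}\label{eq:2a}
8c_5=c_3^2+8c_2c_3+2(9c_2-32)\kappa\\
-10c_2^3+160c_2^2-512c_2-30128\sigma.
\end{multline}
By Lemma~\ref{lemm:mod4}, $c_2$ and $c_3$ are divisible by four, $c_5$ is even,
and $c_4/2$ and $\kappa$ are odd integers. Reducing \eqref{eq:2a} modulo $16$
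shows that $8\mid c_2$. Reducing \eqref{eq:1a} modulo $16$ then shows that
$8\mid c_3$. Thus $d,e\in\bZ$, and $u$ is odd by \eqref{eq:kappa}.

Modulo $16$ we now have
$$s_2\equiv0,\quad s_3\equiv c_3,\quad s_4\equiv8,\quad s_5\equiv8+5c_5,
\quad s_6\equiv0,$$
where the last congruence uses that $u$ is odd. Hence \eqref{eq:S6} gives
$c_5\equiv c_3\pmod{16}$, that is, $c_5/2\equiv4e\equiv4e^2\pmod8$. Dividing
\eqref{eq:2a} by $16$, we find
$$c_5/2=4e^2+32de+(9d-4)\kappa-320d^3+640d^2-256d-1883\sigma,$$
and so $(d-4)\kappa\equiv3\sigma\pmod8$. In particular $d$ is odd. Then
$\kappa\equiv1\pmod8$ by \eqref{eq:kappa}, and $d\equiv4+3\sigma\pmod8$.

To obtain \eqref{eq:e}, substitute this expression for $c_5$, together with
$c_4=2\kappa-32e$, into \eqref{eq:1a} and divide by $16$.
\end{proof}

\section{Sections of a polarization of degree one}\label{sect:bound}

In this section we use only that $L$ is ample and $L^7=1$. Fix $k\ge1$, put
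$h=h^0(kL)$, and assume that $h\ge2$. Let
$$\phi\colon X\dashrightarrow W\subset\bP^{h-1}$$
be the map defined by $|kL|$, where $W$ is the closure of the image, and let
$\delta=\dim W$. If $\delta=7$, let $\mu$ be the degree of $\phi$; otherwise put
$\mu=1$. The following estimate is classical.

\begin{lemm}\label{lemm:degree}
We have $h-\delta\le\deg W\le k^{\delta}/\mu$.
\end{lemm}

\begin{proof}
The first inequality holds for every nondegenerate irreducible variety. For the
second, choose a resolution $\pi\colon X'\to X$ of the base locus and write
$k\pi^*L=M+E$, with $|M|$ free and $E$ the fixed divisor. Since $M$ and $\pi^*L$
are nef and $E$ is effective,
$$M^i\cdot(\pi^*L)^{7-i}\le k\,M^{i-1}\cdot(\pi^*L)^{8-i}\qquad(1\le i\le7).$$
Hence $M^\delta\cdot(\pi^*L)^{7-\delta}\le k^\delta$. The left side equals
$\deg W$ times $G\cdot(\pi^*L)^{7-\delta}$, where $G$ is a general fiber of
$X'\to W$. The latter number is a positive integer, because $G$ is not contained
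in the exceptional locus of $\pi$. It equals $\mu$ if $\delta=7$.
\end{proof}

For $k=1$ this gives $h^0(L)\le8$. For $k=5$ we gain a factor of three by using
Castelnuovo's bound, much as one does for canonical maps (cf.~\cite{Har}).

\begin{prop}\label{prop:bound}
Suppose that $K_X$ is ample, and that no automorphism of $X$ of order two fixes
a divisor pointwise. Then $h^0(5L)\le26048$.
\end{prop}

\begin{proof}
Take $k=5$ and suppose that $h>26048$. Since $5^6+6<h$ and $5^7/3+7<h$,
Lemma~\ref{lemm:degree} shows that $\delta=7$ and $\mu\le2$.

We claim that $W$ is of general type. This is clear if $\mu=1$. If $\mu=2$, the
covering involution $\iota$ is biregular, because $K_X$ is ample, and $W$ is
birational to $Y=X/\iota$. By hypothesis $X\to Y$ is \'etale in codimension one,
so $K_Y$ is ample. The singularities of $Y$ are locally of the form
$(\bC^a/\pm1)\times\bC^{7-a}$ with $a\ge2$. They are resolved by one blow-up,
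with discrepancy $a/2-1\ge0$. This proves the claim.

Let $W'\to W$ be a resolution, $H$ the pullback of the hyperplane class, and
$D=\deg W$. Six general hyperplanes cut out a smooth connected curve on $W'$.
Its genus $g$ satisfies
$$2g-2=(K_{W'}+6H)\cdot H^6\ge6D.$$
This curve maps birationally onto a nondegenerate curve of degree $D$ in
$\bP^{h-7}$. Castelnuovo's bound \cite[Ch.~III, \S2]{ACGH} states that
$$g\le\sum_{i\ge1}\max\{0,\,D-1-i(h-8)\}.$$
As $D\le5^7<4(h-8)$, at most three terms of the sum are nonzero. So $g<3D$, a
contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sect:proof}

If $c_1=8$, then $X\simeq\bP^7$ by the theorem of Kobayashi and Ochiai
\cite{KO}. By Proposition~\ref{prop:c1}, it remains to exclude $c_1=\pm4$.

Suppose first that $c_1=4$. Kodaira vanishing gives $P(1)=\chi(-L)=0$ and
$P(3)=h^0(L)$, and we have $P(2)=\chi(\cO_X)=1$. By \eqref{eq:values},
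$h^0(L)=u+4$. Since $0\le h^0(L)\le8$, we get $-4\le u\le4$, and therefore
$d\in\{-4,-1,2,5\}$ by \eqref{eq:kappa}. But Proposition~\ref{prop:four}
requires $d\equiv1\pmod8$.

Now suppose that $c_1=-4$, so that $K_X=4L$. Yau's inequality \cite{Yau} reads
$16c_2\ge7c_1^2$, so $d$ and $u$ are positive. Proposition~\ref{prop:four} and
\eqref{eq:kappa} give
$$d\equiv23\pmod{24}.$$
From $P(-2)=\chi(\cO_X)=1$ we get $v+2w=-1$. Thus $v$ is odd, and
\begin{equation}\label{eq:P}
P(y)=\binom{y+3}{7}+u\binom{y+2}{5}+\frac y6\bigl((y^2-4)v-3\bigr).
\end{equation}
By Kodaira vanishing, $h^0(kL)=P(k-2)$ for $k\ge5$. In particular,
\begin{equation}\label{eq:h}
h^0(5L)=u+\frac{5v-3}{2}.
\end{equation}

Put $m=9d^2-2d-e$. After substituting \eqref{eq:kappa}, equation \eqref{eq:e}
with $\sigma=1$ becomes
\begin{equation}\label{eq:main}
4(3d+14)m^2-\bigl(\Psi(d)+1080v\bigr)m+\Phi(d)=0,
\end{equation}
where
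\begin{align*}
\Phi(d)&=972d^5+4008d^4+1424d^3-928d^2-5905d-4249,\\
\Psi(d)&=216d^3+768d^2+524d-311.
\end{align*}

\begin{lemm}\label{lemm:real}
A real solution of \eqref{eq:main} with $d\ge23$ and $v\ge-d$ satisfies
$$1080v>180d^2-524d>0.$$
\end{lemm}

\begin{proof}
We have $\Psi(d)+1080v>0$, and the discriminant of \eqref{eq:main} with respect
to $m$ is nonnegative. Hence $\Psi(d)+1080v\ge4\sqrt{(3d+14)\Phi(d)}$. Moreover,
\begin{multline*}
(3d+14)\Phi(d)-(54d^3+237d^2)^2\\
=36d^5+4215d^4+17152d^3-30707d^2-95417d-59486
\end{multline*}
is positive. So $\Psi(d)+1080v>216d^3+948d^2$, which gives the assertion.
\end{proof}

Since \eqref{eq:h} is nonnegative and $0<u<d$, we have $v\ge-d$.
Lemma~\ref{lemm:real} then shows that $v\ge1$. By \eqref{eq:P}, it follows that
$h^0(kL)>0$ for all $k\ge5$.

We can now check the hypothesis of Proposition~\ref{prop:bound}. Suppose that
the fixed locus of an involution of $X$ has a divisorial component $F$. Then $F$
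is smooth, and $F\in|aL|$ for some $a\ge1$. As $h^0(K_X)=0$, adjunction gives
$$h^{6,0}(F)\ge h^0(K_X+F)=h^0((a+4)L)>0.$$
Together with $h^{p,p}(F)\ge1$ for $0\le p\le6$, this shows that the Betti
numbers of $F$ add up to at least nine. However, Smith's inequality
\cite[Ch.~III]{Bre} says that the total $\bF_2$-Betti number of the fixed locus
is at most that of $X$, which is eight. So no such $F$ exists.

Proposition~\ref{prop:bound} and \eqref{eq:h} now give $v\le10419$.
Theorem~\ref{theo:main} is therefore a consequence of the following statement.

\begin{prop}\label{prop:DA}
Equation \eqref{eq:main} has no integer solution $(d,m,v)$ with
$$d>0,\qquad d\equiv23\pmod{24},\qquad v\text{ odd},\qquad 0<v\le10419.$$
\end{prop}

\section{Diophantine analysis}\label{sect:DA}

\begin{proof}[Proof of Proposition~\ref{prop:DA}]
Let $(d,m,v)$ be such a solution. By Lemma~\ref{lemm:real},
$$180d^2-524d<1080\cdot10419=11252520,$$
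so $d<263$. The discriminant of \eqref{eq:main} is a square, and modulo five it
equals $\Psi(d)^2-(3d+14)\Phi(d)$. For $d\equiv0$ or $3\pmod5$ this is congruent
to the nonresidue $2$. We are left with
$$d\in\{47,\ 71,\ 119,\ 167,\ 191,\ 239\}.$$

For each of these values, $\Phi(d)=4N$ with $N$ odd:
$$\begin{array}{r|r|r}
d&N&\Psi(d)\\ \hline
47&60\,656\,655\,117&24\,146\,597\\
71&464\,016\,377\,583&81\,217\,157\\
119&6\,000\,370\,836\,915&374\,932\,037\\
167&32\,344\,755\,755\,127&1\,027\,517\,957\\
191&63\,105\,358\,077\,273&1\,533\,177\,317\\
239&192\,768\,318\,178\,845&2\,992\,808\,357
\end{array}$$
Since $\Psi(d)$ is odd, \eqref{eq:main} expresses $\Phi(d)$ as $m$ times an odd
integer. Hence $m=4t$, where $t$ is a divisor of $N$, and
\begin{equation}\label{eq:t}
16(3d+14)t^2-\bigl(\Psi(d)+1080v\bigr)t+N=0.
\end{equation}
In particular $t>0$. The upper bound on $v$ and the parity of $v$ give
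\begin{gather}
16(3d+14)t^2-\bigl(\Psi(d)+11252520\bigr)t+N\le0,\label{eq:ineq}\\
16(3d+14)t^2-\bigl(\Psi(d)+1080\bigr)t+N\equiv0\pmod{2160}.\label{eq:cong}
\end{gather}
The solutions of \eqref{eq:cong} are as follows.
$$\begin{array}{r|c|c|c|l}
d&t\bmod16&t\bmod27&t\bmod5&t\bmod2160\\ \hline
47&1&7,\ 24&1&321,\ 1681\\
71&11&1,\ 18&3&1243,\ 2043\\
119&15&6,\ 16&0,\ 2&367,\ 735,\ 1167,\ 2095\\
167&3&4,\ 21&1&291,\ 1651\\
191&13&15,\ 25&3&1213,\ 2013\\
239&1&3,\ 13&0,\ 2&337,\ 705,\ 1137,\ 2065
\end{array}$$

For each $d$, we now give an interval containing the solutions of
\eqref{eq:ineq}, and list all $t$ in that interval which lie in these residue
classes. An entry $t\,[q,r]$ means that $q$ divides $t$ and $N\equiv r\pmod q$.
An entry $t\,[r]$ means that $N\equiv r\pmod t$.

\begin{flushleft}\small
\textbf{Case} $d=47$, $1990\le t\le12290$:\\
$2481\,[827,220]$, $3841\,[23,15]$, $4641\,[17,5]$, $6001\,[17,5]$,
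$6801\,[2267,599]$, $8161\,[6295]$, $8961\,[29,4]$, $10321\,[3944]$,
$11121\,[11,3]$.

\medskip
\textbf{Case} $d=71$, $6870\le t\le18590$:\\
$7723\,[2383]$, $8523\,[947,178]$, $9883\,[371]$, $10683\,[1187,760]$,
$12043\,[9088]$, $12843\,[1427,533]$, $14203\,[7,3]$, $15003\,[1667,1198]$,
$16363\,[3366]$, $17163\,[1907,125]$, $18523\,[1677]$.

\medskip
\textbf{Case} $d=119$, $25640\le t\le39420$:\\
$25855\,[5171,487]$, $26287\,[97,7]$, $26655\,[1777,1500]$,
$27087\,[9029,7734]$, $28015\,[431,246]$, $28447\,[9973]$, $28815\,[17,13]$,
$29247\,[9749,6691]$, $30175\,[25,15]$, $30607\,[127,114]$, $30975\,[25,15]$,
$31407\,[19,11]$, $32335\,[29,28]$, $32767\,[31,28]$, $33135\,[47,10]$,
$33567\,[67,20]$, $34495\,[6899,6026]$, $34927\,[53,39]$, $35295\,[181,82]$,
$35727\,[11909,804]$, $36655\,[7331,2819]$, $37087\,[19230]$, $37455\,[11,4]$,
$37887\,[73,48]$, $38815\,[1109,744]$, $39247\,[3019,100]$.

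\medskip
\textbf{Case} $d=167$, $56110\le t\le69950$:\\
$56451\,[31,10]$, $57811\,[13,10]$, $58611\,[7,4]$, $59971\,[33474]$,
$60771\,[47,13]$, $62131\,[24584]$, $62931\,[11,2]$, $64291\,[239,95]$,
$65091\,[13,10]$, $66451\,[7,4]$, $67251\,[29,6]$, $68611\,[55383]$,
$69411\,[17,1]$.

\medskip
\textbf{Case} $d=191$, $75790\le t\le88650$:\\
$76813\,[11,6]$, $77613\,[41,18]$, $78973\,[151,66]$, $79773\,[26591,23424]$,
$81133\,[13,5]$, $81933\,[31,3]$, $83293\,[7,1]$, $84093\,[28031,17663]$,
$85453\,[61390]$, $86253\,[28751,14641]$, $87613\,[443]$, $88413\,[13,5]$.

\medskip
\textbf{Case} $d=239$, $125120\le t\le131720$:\\
$125185\,[25037,8686]$, $125617\,[67779]$, $125985\,[37,7]$,
$126417\,[42139,32937]$, $127345\,[25469,12131]$, $127777\,[13,6]$,
$128145\,[8543,1307]$, $128577\,[42859,18447]$, $129505\,[59,54]$,
$129937\,[125429]$, $130305\,[7,3]$, $130737\,[43579,33253]$,
$131665\,[17,12]$.
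\end{flushleft}

Every remainder is nonzero, so none of these $84$ integers divides the
corresponding $N$. This contradiction proves the proposition, and with it
Theorem~\ref{theo:main}.
\end{proof}

\begin{rema}\label{rema:infinite}
The upper bound on $v$ cannot be dropped from Proposition~\ref{prop:DA}. With
$N=\Phi(d)/4$, the reductions of \eqref{eq:cong} modulo $16$, $5$ and $27$
depend only on $d$ modulo $64$, $5$ and $27$, respectively. The rows $d=47$ and
$d=71$ of the second table therefore show that $t=1$ satisfies \eqref{eq:cong}
whenever $d\equiv47\pmod{320}$ and $d\equiv71\pmod{27}$. Thus every positive
$d\equiv6767\pmod{8640}$ gives a solution of \eqref{eq:main} with $m=4$,
$d\equiv23\pmod{24}$, and $v$ odd and positive.
\end{rema}

\end{document}
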